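\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\BHR{\mathop{\rm BHR}}
\def\eps{\varepsilon}

\begin{document}

\title[The Buratti-Horak-Rosa conjecture holds asymptotically]{The Buratti-Horak-Rosa conjecture holds asymptotically, and Buratti's conjecture holds for lists with a frequent length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Buratti, Horak and Rosa predicts which lists of $v-1$ integers are the edge-lengths of a Hamiltonian path of the complete graph on $\Z_v$. We prove two results that put no restriction on the underlying set of the list. First, every admissible list is realized up to $o(v)$ of its entries. Second, for every $\eps>0$ and every sufficiently large prime $p$, a list is realized exactly as soon as one of its lengths occurs at least $\eps p$ times. The second result extends to orders without small prime factors, provided that the frequent length is coprime with the order.
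\end{abstract}

\maketitle

\section{Introduction}

Let $K_v$ be the complete graph on $\{0,1,\ldots,v-1\}$. The \emph{length} of its edge $[x,y]$ is $\min(|x-y|,v-|x-y|)$. A list $L$ of $v-1$ positive integers not exceeding $\lfloor v/2\rfloor$ is \emph{realizable} if it is the list of edge-lengths of a Hamiltonian path of $K_v$. It is \emph{admissible} if, for each divisor $d$ of $v$, at most $v-d$ of its entries are multiples of $d$. Realizable lists are admissible, and for prime $v$ all lists are admissible. The converse was conjectured by Buratti in 2007 for prime $v$, and by Horak and Rosa \cite{HR} in general; this formulation is from \cite{PP}.

\begin{conj}[Buratti, Horak and Rosa]
Every admissible list is realizable.
\end{conj}

We write $\BHR(L)$ for the conjecture applied to $L$. It is known for $v\le37$ \cite{MP}, for two distinct lengths \cite{DJ,HR}, and for various small underlying sets \cite{CDF,CO,OPPS2,PP}. Most other results require many $1$s. Horak and Rosa \cite{HR} showed that any list becomes realizable when enough $1$s are added to it. Ollis, Pasotti, Pellegrini and Schmitt \cite{OPPS} developed the method of linear realizations and applied it, for instance, to $\{1^a,x^b,(x+1)^c\}$ with $a\ge3x-1$. A\u{g}\i rseven and Ollis \cite{AO1,AO2,AO3} realized $\{1^a,x^b,y^c\}$ for $a\ge x+y-1$, and settled the underlying set $\{1,x,x+1\}$ for large $v$ coprime with $x(x+1)$. In these results the number of $1$s grows with the other lengths, which may be as large as $v/2$. As explained in \cite{AO2}, this leaves open many lists with three distinct lengths, although one of the three fills a third of the list.

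Our first result is an asymptotic form of the whole conjecture.

\begin{thm}\label{asym}
For every $\eps>0$ there is $v_0$ with the following property. If $v\ge v_0$ and $L$ is admissible, then $K_v$ has a spanning union of at most $\eps v$ disjoint paths whose edge-lengths form a sublist of $L$. In particular, the list of some Hamiltonian path shares at least $(1-\eps)v$ entries with $L$.
\end{thm}

Our second result shows that any fixed proportion of $1$s is enough for an exact solution, whatever the number, the sizes and the multiplicities of the other lengths.

\begin{thm}\label{main}
For every $\eps>0$ there is $v_0$ with the following property. Suppose that $v>1$ has no prime factor smaller than $v_0$, and that some length coprime with $v$ occurs at least $\eps v$ times in $L$. Then $\BHR(L)$ holds.
\end{thm}

\begin{cor}
For every $\eps>0$ and every sufficiently large prime $p$, Buratti's conjecture holds for all lists in which some length occurs at least $\eps p$ times.
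\end{cor}

We do not prove Buratti's conjecture in full. For lists in which every length occurs $o(p)$ times we obtain only Theorem \ref{asym}, and our proofs give no explicit value of $v_0$.

The conjecture is related to Graham's problem on distinct partial sums, for which an asymptotic solution is given in \cite{BFMPY}; see also \cite{PS}. There the entries are distinct and need not fill the group, and we do not use those results.

Section \ref{sec:local} contains the explicit constructions. They use the insertion of pairs of vertices from \cite{OPPS}, an idea of growth close to that of \cite{OPPS2}, and an argument in the style of Kotzig \cite{K} for merging cycles. In Section \ref{sec:asym} we prove Theorem \ref{asym}, combining a random tiling in the spirit of Ornstein and Weiss \cite{OW} with Pippenger's matching theorem. Sections \ref{sec:many} and \ref{sec:few} prove Theorem \ref{main} for lists with many and with few distinct lengths, respectively. The former uses the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with absorbers built from cycles as in \cite{Mont}.

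\section{Some local operations on Hamiltonian paths}\label{sec:local}

From now on the vertices are the elements of $\Z_v$, a length is a nonzero element of $\Z_v$ taken up to sign, and $[x,x+c]$ is called a \emph{$c$-edge}. Multiplying a list by a unit does not affect its realizability. We write $m(c)$ for the multiplicity of $c$ in $L$. The \emph{deficit} of $c$ in a path is $m(c)$ minus the number of $c$-edges of the path.

\begin{rem}\label{snake}
Let $c_1,\ldots,c_j$ belong to a finite abelian group and set $G_i=\langle c_1,\ldots,c_i\rangle$, $G_0=\{0\}$. Repeating a Hamiltonian path of $G_{i-1}$ on successive cosets, joined by $c_i$-edges, gives a Hamiltonian path of $G_i$. Hence $G_j$ has a Hamiltonian path in which $c_i$ is used $[G_j:G_{i-1}]-[G_j:G_i]$ times.
\end{rem}

The following is due to Horak and Rosa \cite[Lemma 3.13]{HR}.

\begin{lem}\label{standard}
Let $n\ge d_1>\dots>d_j\ge2$. There is a path on $\{0,\ldots,n\}$, starting at $0$, whose absolute differences are $d_1,\ldots,d_j$ and $n-j$ copies of $1$.
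\end{lem}

\begin{proof}
By prefixing $1$-edges we may assume $n=d_1$. Start with $[0,d_1,d_1-1,\ldots,d_2+1]$ and continue, by induction, with the mirror image on $\{1,\ldots,d_2+1\}$ of the path for $d_2,\ldots,d_j$. For $j=1$, descend to $1$.
\end{proof}

\subsection{Switches}

A \emph{factor} is a spanning multigraph with two vertices of degree $1$ and all others of degree $2$. Thus it consists of one path and some cycles, possibly with two vertices. For $d\notin\{0,\pm c\}$, a \emph{switch} replaces the edges $[x,x+c]$ and $[x+d,x+d+c]$ of a factor by $[x,x+d]$ and $[x+c,x+c+d]$. It preserves the degrees and the parity of the number of edges of each length. If the two old edges lie in different components, it merges those components.

\begin{lem}\label{convert}
Let $c,e\in\Z^r$, $c\ne\pm e$, and suppose that some $\chi:\Z^r\to\{\pm1\}$ satisfies $\chi(x+c)=\chi(x+e)=-\chi(x)$ for all $x$. Let $Q\subset\Z^r$ be finite. Call $x\in Q$ interior if $x+ic+je\in Q$ for $|i|,|j|\le1$, and let $b$ be the number of other points of $Q$. Let $\psi:Q\to\Z_v$ be injective, with $\psi(x+c)=\psi(x)+1$ whenever $x,x+c\in Q$.

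If a Hamiltonian path $P$ contains all the edges $[\psi(x),\psi(x+c)]$, then switches on these edges turn it into a Hamiltonian path with at least $|Q|-3b$ new edges, all of the form $[\psi(x),\psi(x+e)]$.
\end{lem}

\begin{proof}
We omit $\psi$. Switch $[x,x+c]$ with $[x+e,x+e+c]$ whenever $\chi(x)=1$ and the four points lie in $Q$. These pairs of edges are disjoint, and afterwards every interior point $y$ is joined to $y+e$ and $y-e$. Every cycle contains a new edge and so, following the direction $e$, a non-interior point of $Q$. Hence there are at most $b$ cycles.

As long as the factor is disconnected, some switch still in force has its two new edges in different components. Indeed, otherwise each edge of $P$ would have both ends in one component. Undoing that switch merges two components. So we need to undo at most $b$ switches.
\end{proof}

\begin{lem}\label{two}
Let $v$ be odd, let $c\ne0$ and let $d,e,d-e\notin\{0,\pm c\}$. Write $E(y)=[y,y+c]$. Suppose that a Hamiltonian path contains
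\begin{equation}\label{seven}
E(x-c),\ E(x),\ E(x+c),\ E(x+d),\ E(x+e-c),\ E(x+e),\ E(x+e+c).
\end{equation}
Then two switches turn it into a Hamiltonian path in which four $c$-edges are replaced by two $d$-edges, one of which is $[x,x+d]$, and two $e$-edges.
\end{lem}

\begin{proof}
Orient the path; each $E(y)$ is then traversed forwards or backwards. Switching two $c$-edges with the same direction gives a Hamiltonian path, in which the part between them is reversed. If the directions are opposite, that part becomes a cycle.

First switch $E(x)$ and $E(x+d)$. The other edges of \eqref{seven} survive, and the last three form a subpath. If we obtain a Hamiltonian path, then $E(x-c)$ and $E(x+c)$ now have opposite directions, while $E(x+e-c)$ and $E(x+e+c)$ have the same direction. Otherwise, $E(x-c)$ and $E(x+c)$ lie in different components, while $E(x+e-c)$ and $E(x+e+c)$ lie in the same one. In either case, switching one of the pairs $\{E(x-c),E(x+e-c)\}$ and $\{E(x+c),E(x+e+c)\}$ gives a Hamiltonian path.
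\end{proof}

\begin{rem}\label{half}
Given $d,e\notin\{0,\pm c\}$, the condition on $d-e$ can be met by changing the sign of $e$, unless both $d$ and $e$ are $\pm c/2$. Indeed, if it fails for both signs, then $2d=(j+j')c$ and $2e=(j'-j)c$ with $j,j'\in\{0,\pm1\}$, and $j+j'$ must be odd.
\end{rem}

\begin{ex}
Take $v=13$, the path $[0,1,\ldots,12]$, $c=x=1$, $d=3$ and $e=6$. The proof gives the realization $[0,6,5,2,3,4,1,7,8,\ldots,12]$ of $\{1^8,3^2,6^2\}$.
\end{ex}

\subsection{Interfaces}

In this subsection $S$ is a finite set of positive integers with greatest common divisor $1$, containing an odd element $a$ and an even element $b$.

\begin{defi}
For $c,c'\in S$, a \emph{$(c,c')$-interface} is a graph on $\Z$, with edge-lengths in $S$, such that:
\begin{itemize}
\item[(1)] outside a bounded interval, the neighbours of $x$ are $x\pm c$ on the left and $x\pm c'$ on the right;
\item[(2)] all degrees are $2$, except that one vertex, the \emph{terminal}, has degree $1$ if $c\not\equiv c'\pmod2$;
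\item[(3)] no component is finite, and some component is unbounded in both directions.
\end{itemize}
The least length of an interval as in (1) is its \emph{width}.
\end{defi}

Reflecting a $(c,c')$-interface gives a $(c',c)$-interface. For example, the paths $[\ldots,-2,-1,0,2,4,\ldots]$ and $[1,3,5,\ldots]$ form a $(1,2)$-interface.

\begin{lem}\label{inter}
There are $(a,c)$-interfaces for all odd $c\in S\setminus\{a\}$, $(b,c)$-interfaces for all even $c\in S\setminus\{b\}$, and $(a,b)$-interfaces. Moreover, let $F$ be a finite set of positive integers disjoint from $S$. Then there is an $(a,b)$-interface which, besides its edges with lengths in $S$, has exactly one edge of each length in $F$, and whose width is $O_S(1+\sum_{f\in F}f)$.
\end{lem}

\begin{proof}
Let $c$ be odd. Take the edges $[x,x+a]$ for even $x<0$ and for odd $x<c$, and the edges $[x,x+c]$ for even $x\ge0$ and for odd $x\ge a$. All degrees are $2$. The least vertex $z$ of a finite cycle would satisfy $a\le z<c$, and its greatest vertex $z'$ would satisfy $c\le z'<a$. So there is no finite cycle. An odd number of paths comes from $-\infty$, and hence one of them continues to $+\infty$.

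For the other cases, partition $\Z$ into the \emph{dominoes} $D_x=[x,x+a]$ with $x$ even. Let $c>c'$ be even. Join the vertices of $D_x$ to the corresponding vertices of $D_{x-c}$ if $x<0$, and of $D_{x-c'}$ if $x\ge0$. Add the edges $D_x$ with $-c\le x<-c'$. All degrees are $2$ and every vertex has a neighbour to its left, so this is a $(c,c')$-interface.

It remains to treat $(a,b)$. A \emph{line} is a residue class modulo $a$. A \emph{ray} is the path of $a$-edges formed by the vertices of a line up to some odd vertex. We choose a ray on each line and join all the rays but one in pairs. Let $g=\gcd(a,b)$, which is odd. By Remark \ref{snake}, all elements of $\Z_g$ but one can be split into pairs $\{i,i+e\}$ with $e\in S$. For each pair choose an odd $y\equiv i\pmod g$.
\begin{itemize}
\item If $e$ is even, join the rays ending at $y$ and $y+e$ by an edge.
\item If $e$ is odd, join the rays ending at $y$ and $y'=y+e+a-b$ by the path $[y,y+e,y+e+a,y']$. If $D_{y+e}$ lies on the line of $y'$, then $b\ge2a$, so it lies beyond $y'$.
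\end{itemize}
In the unpaired class choose any line and leave its ray free. In each class modulo $g$ we have now used one line. The others are even in number and consecutive under addition of $b$. Join them in pairs by edges $[z,z+b]$ with $z$ odd, far to the left of the vertices just used.

We have a union $W$ of disjoint paths. It contains the edge of every domino that it meets, all dominoes far to the left, and none far to the right. Lengthen the free ray until its end $z$ is the greatest vertex of $W$. For $f\in F$, append to it $z+f,\ z+f+a$ if $f$ is odd, and $z+f,\ z+f-a,\ z+f-a+b,\ z+f+b$ if $f$ is even. This adds only new dominoes, and the new end is again odd and greatest, so we can repeat for all $f\in F$.

Finally, run through the dominoes $D_x$ outside $W$ in increasing order, each time replacing the edge $D_{x-b}$ by the path $[x-b,x,x+a,x+a-b]$. In the limit, finitely many edges of $W$ have been replaced, each by a finite path or by two paths of $b$-edges going to $+\infty$. The second possibility does occur. Conditions (1)--(3) and the bound on the width follow.
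\end{proof}

A \emph{segment} is a set of $l$ distinct vertices $x+ju$, $0\le j<l$, of $\Z_v$. In the next two statements we identify it with an interval of $\Z$ and measure lengths in units of $u$.

\begin{lem}\label{core}
Suppose that a factor contains all $c$-edges of a segment $I$, where $c\in S$ and $I$ is long enough in terms of $S$. Then at most $c-1$ switches inside $I$, with lengths in $S$ and each merging two components, give a factor in which $I$ lies in one component.
\end{lem}

\begin{proof}
Each residue class of $I$ modulo $c$ lies in one component, and this remains true after merging. If $I$ meets two components, then, since $\gcd S=1$, two classes $i$ and $i+e$ with $e\in S$ lie in different components. Fewer than $2c$ edges have been removed. So for some $j\equiv i\pmod c$ we can switch $[j,j+c]$ and $[j+e,j+e+c]$.
\end{proof}

\begin{cor}\label{mirror}
Let $c,c'$ be coprime positive integers of opposite parity. Let $I$ and $I+d$ be disjoint segments with $l$ vertices, all of whose $c$-edges belong to a Hamiltonian path. If $l$ is large, some of these edges can be replaced by two $d$-edges and at least $2l-O_{c,c'}(1)$ $c'$-edges of the two segments, so as to give a Hamiltonian path. The parity of the number of edges of each length is preserved.
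\end{cor}

\begin{proof}
Take $S=\{c,c'\}$. Keep the $c$-edges in two margins of $I$ of suitable bounded length, use $c'$-edges in the middle, and place an interface on each side of the middle. Do the same in $I+d$, and join corresponding terminals by $d$-edges. Apply Lemma \ref{core} to the margins and to the middle of both segments. By condition (3), each segment now lies in one component. Every removed edge had both ends in one segment, so the factor is connected. Parities are preserved because we changed the two segments identically and then used only switches.
\end{proof}

\section{On arbitrary admissible lists}\label{sec:asym}

Both theorems are proved by contradiction. So we consider a sequence of lists with $v\to\infty$, and we pass to subsequences without comment. Asymptotic notation refers to this sequence, constants do not depend on $v$, and \emph{whp} means with probability $1-o(1)$.

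\subsection{Heavy and light lengths}

Let $c_1,c_2,\ldots$ be the distinct lengths in order of non-increasing multiplicity. We may assume that $m(c_i)/v\to\mu(c_i)$ for each $i$, where $m(c_i)=0$ if there are fewer than $i$ lengths. Set $\lambda=1-\sum_i\mu(c_i)$. Let $k'\to\infty$ so slowly that $k'=o(v)$ and $\sum_{i\le k'}m(c_i)=(1-\lambda+o(1))v$. The lengths $c_i$ with $i>k'$ are \emph{light}. Each of them occurs $o(v)$ times, and together they occur $(\lambda+o(1))v$ times.

Given $\delta>0$, choose $k\ge0$ such that $\mu(c_1),\ldots,\mu(c_k)>0$ and $\sum_{i>k}\mu(c_i)<\delta$. The lengths $c_1,\ldots,c_k$ are \emph{heavy}. At most $\delta v$ entries are neither heavy nor light.

We may assume that each integer relation among the heavy lengths either holds for all large $v$ or fails for all large $v$. Let $\Gamma=\Z^r\times G$, with $G$ finite, be the quotient of $\Z^k$ by the relations that hold. For large $v$ there is a natural homomorphism $\varphi:\Gamma\to\Z_v$, injective on any fixed finite set. We regard the heavy lengths also as elements of $\Gamma$.

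\subsection{Random tilings and matchings}

A random subset $Z$ of $\Z_v$ is \emph{local} if its distribution is invariant under translations, and it is determined by $O(v)$ independent random variables in such a way that changing one variable changes $O(1)$ elements. A local family of paths of bounded size is defined in the same way.

We use McDiarmid's inequality \cite{McD}: a function of $O(v)$ independent variables, each of which affects it by $O(1)$, is at distance at least $t$ from its mean with probability at most $2e^{-\Omega(t^2/v)}$. Let $Z$ be local and $f=1_Z-\E|Z|/v$. By translation invariance, every Fourier coefficient $\hat f(\xi)=\sum_xf(x)e^{2\pi i\xi x/v}$ has mean zero. Hence
\begin{equation}\label{fourier}
\E|\hat f(\xi)|^4=O(v^2)\ \text{ for all }\xi,\qquad\text{and whp }\ \max_\xi|\hat f(\xi)|=o(v).
\end{equation}

For a positive integer $w$, let $T=\{0,\ldots,w-1\}^r\times G\subset\Gamma$. A \emph{tile} is a translate of $\varphi(T)$.

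\begin{lem}\label{tiling}
For all $w$ and $\eta>0$ there is a local set $X$ such that the tiles $x+\varphi(T)$, $x\in X$, are disjoint and cover any given vertex with probability at least $1-\eta$.
\end{lem}

\begin{proof}
Let $B=\{0,\ldots,w'-1\}^r\times G$ with $w'$ large. Give the vertices independent uniform values in $[0,1]$, and let $z(x)$ be the vertex of least value in $x-\varphi(B)$. Put $x$ in $X$ if $z$ is constant on $x+\varphi(T)$ and $x-z(x)\in\varphi(B\cap w\Z^r)$. Two overlapping tiles have the same value of $z$, and so they coincide. A vertex $y$ is covered if $z$ is constant on $y+\varphi(T-T)$. The probability of this is at least the size of the intersection of the sets $t-B$, $t\in T-T$, divided by the size of their union, and this ratio tends to $1$ as $w'\to\infty$.
\end{proof}

We shall give the tiles independent random \emph{marks}, using one new variable for each vertex. Suppose that a mark has probability at least $\theta$ and that $j\eta\le1/2$. Then any $j$ vertices all lie in tiles with this mark with probability at least $\theta^j/2$. By McDiarmid's inequality, whp
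\begin{equation}\label{pattern}
\text{every set of at most $j$ vertices has at least $\theta^jv/4$ translates covered by such tiles.}
\end{equation}

We also need Pippenger's theorem \cite[Theorem 4.7.1]{AS}, in the following form. Suppose that a $3$-uniform hypergraph on $N$ vertices has all but $o(N)$ degrees equal to $(1+o(1))\Delta$, maximum degree $O(\Delta)$, and all pairs of vertices in $o(\Delta)$ edges, where $\Delta\to\infty$. Then it has a matching covering all but $o(N)$ vertices.

\begin{lem}\label{paths}
Let $h\ge2$. Consider a local family of disjoint directed paths, called pieces, which may be single vertices; let $N$ be their expected number. Let $D$ be a fixed list with $|D|\ge(1-1/h)N-o(v)$, in which every length occurs $o(v)$ times. Then whp all but $o(v)$ pieces can be joined into paths of $h$ pieces each, by edges whose lengths form a sublist of $D$.
\end{lem}

\begin{proof}
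Put each piece into one of $h$ layers at random, and let $\sigma=N/(hv)$; we may assume that $\sigma$ is bounded away from $0$. Choose $h-1$ disjoint sublists of $D$ of size $\sigma v+o(v)$, with arbitrary signs. Let $D'$ be the $j$th sublist, $Z$ the set of last vertices of the pieces in layer $j$, and $Z'$ the set of first vertices of the pieces in layer $j+1$. It suffices to find a matching covering all but $o(v)$ vertices of the hypergraph on $Z\cup Z'\cup D'$ with edges $\{x,x+d,d\}$. Here equal entries of $D'$ count as distinct vertices.

Let $f=1_Z-\sigma$, $f'=1_{Z'}-\sigma$ and $R(t)=\sum_xf(x)f'(x+t)$. Parseval's identity and \eqref{fourier} give
$$\E\sum_tR(t)^2=O(v^2),\qquad \E\sum_x\Big(\sum_{d\in D'}f'(x+d)\Big)^2=O(v)\cdot|D'|\cdot o(v)=o(v^3).$$
The degree of an entry $d$ is whp $\sigma^2v+R(d)+o(v)$. The degree of $x\in Z$ is $\sigma|D'|+\sum_{d\in D'}f'(x+d)$, and similarly for $Z'$. As each length occurs $o(v)$ times, whp all but $o(v)$ degrees are $(\sigma^2+o(1))v$. All degrees are $O(v)$, and each pair lies in $o(v)$ edges. Now apply Pippenger's theorem.
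\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \rm{\ref{asym}}]
Take $\delta$ small. Let $S_0$ be the set of heavy lengths lying in $G$, and $S_1$ the set of the other heavy lengths. For $Y\subseteq S_0$, admissibility applied to the divisor $v/|\langle Y\rangle|$ gives
$$\sum_{c\in Y}\mu(c)\le1-\frac1{|\langle Y\rangle|}.$$
The right-hand side is monotone and submodular in $Y$. Indeed, up to the factor $|G|$, it is the rank, in the graphic matroid, of the set of edges on $G$ with differences in $Y$. By Edmonds' description of the vertices of a polymatroid \cite{Ed}, the restriction of $\mu$ to $S_0$ is a convex combination $\sum_\pi\theta_\pi x_\pi$. Here $\pi=(e_1,\ldots,e_j)$ ranges over the sequences of distinct elements of $S_0$, possibly empty, and
$$x_\pi(e_i)=\frac1{|\langle e_1,\ldots,e_{i-1}\rangle|}-\frac1{|\langle e_1,\ldots,e_i\rangle|},$$
with all other coordinates zero. Let $G_\pi=\langle e_1,\ldots,e_j\rangle$. By Remark \ref{snake}, $G_\pi$ has a Hamiltonian path $P_\pi$ with $|G_\pi|x_\pi(c)$ edges of each length $c$. Summing coordinates,
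$$M:=\sum_\pi\frac{\theta_\pi}{|G_\pi|}=\sum_{c\in S_1}\mu(c)+\lambda+\delta',\qquad\text{where }0\le\delta'<\delta.$$

Apply Lemma \ref{tiling}. Give each tile the type $\pi$ with probability $\theta_\pi$, and call the cosets of $\varphi(G_\pi)$ in it \emph{blocks}. Independently, mark the tile $c\in S_1$ with probability $\mu(c)/M$, mark it \emph{light} with probability $\lambda/M$, and otherwise leave it unmarked. Whp there are at most $\mu(c)v+o(v)$ blocks marked $c$, and at most $\delta v$ unmarked blocks.

We arrange the blocks of each type in chains, with a prescribed translation from each block to the next. Such a chain is covered by one path: traverse a block by a translate of $P_\pi$, apply the translation to the last vertex, and continue.

In a tile marked $c$, take the maximal chains with translation $c$. Since $c\notin G$, there are $O(|T|/w)$ of them. In the light tiles of type $\pi$, choose a vertex of each block by a fixed rule. This gives local sets of total expected size at most $\lambda v$. Lemma \ref{paths}, applied to these sets with disjoint lists of light entries, arranges all but $o(v)$ light blocks in chains of $h$ blocks. Each remaining block is a chain by itself, and each uncovered vertex is a trivial path.

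We obtain at most $(\delta+\eta+O(1/w)+1/h+o(1))v$ paths. Each heavy length $c$ is used at most $\mu(c)v+o(v)$ times, so after deleting $o(v)$ edges the lengths form a sublist of $L$. For small $\delta,\eta$ and large $w,h$ there are at most $\eps v$ paths. Joining them arbitrarily proves the last assertion.
\end{proof}

In the rest of the paper we have a sequence of lists as in Theorem \ref{main}, and the least prime factor of $v$ tends to infinity. So $G$ is trivial and $\Gamma=\Z^r$. Multiplying by a unit, we assume that $\mu(1)>0$, and we always include $1$ among the heavy lengths.

\section{On the lists with many distinct elements}\label{sec:many}

\begin{lem}\label{sums}
For every $\alpha>0$ there is $n_0\ge3$ such that the following holds for each fixed $n\ge n_0$ and large $v$. If $A\subseteq\Z_v$ and $|A|\ge\alpha v$, then every element of $\Z_v$ is the sum of at least $|A|^n/(2v)$ sequences in $A^n$. Consequently, any two distinct vertices are joined, avoiding any given bounded set of other vertices, by a path with lengths $b_1,\ldots,b_n$, and also by a path with lengths $b_1,b_1,\ldots,b_n,b_n$ in this order, where the $b_i$ are distinct lengths from $A$.
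\end{lem}

\begin{proof}
A nontrivial character of $\Z_v$ has large order and takes its values equally often. So it sends at most half of $A$ into any arc of angle $\pi\alpha/2$. Hence $|\hat1_A(\xi)|\le(1-\gamma)|A|$ for $\xi\ne0$, where $\gamma=\gamma(\alpha)>0$. By Parseval's identity, $\sum_{\xi\ne0}|\hat1_A(\xi)|^n\le(1-\gamma)^{n-2}|A|^n/\alpha$, which gives the first assertion.

Apply it to the difference of the two vertices, or to half of this difference. A repeated length, a repeated vertex or a forbidden vertex imposes a linear equation on the $b_i$, with bounded coefficients and independent of their sum. Since $v$ has no small prime factor, this excludes only $O(v^{n-2})$ sequences.
\end{proof}

A \emph{gadget} is a pair of paths with the same ends, called its first and second \emph{states}, of one of two kinds.
\begin{itemize}
\item A \emph{length gadget} has a special length $d$. Its states have the same vertices, and the list of the second is obtained from that of the first by replacing $d$ by $1$.
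\item A \emph{vertex gadget} has a special vertex $z$, interior to the first state. The second state has the same vertices except $z$, and the same list except for one entry $1$.
\end{itemize}

\begin{lem}\label{gadget}
Let $A$ be a set of at least $\alpha v$ lengths other than $1$. There are gadgets of both kinds with at most $s=s(\alpha)$ vertices, whose first states have distinct lengths from $A$, apart from one $1$-edge in the vertex gadget.
\end{lem}

\begin{proof}
Take $n\ge n_0$ even and $d\in A$, with its sign chosen so that $2d+1\ne0$. For a length gadget start with $[0,d,d+1]$. For a vertex gadget start with $[0,1,d+1,2d+1]$, let $z=1$, and treat $[0,1,d+1]$ as a single edge. Close this path to a cycle with new lengths $b_1,b_1,\ldots,b_n,b_n$, using Lemma \ref{sums}.

The cycle has $2(n+1)$ edges, and its two perfect matchings differ in the way required of the two states. Since $n+1$ is odd, either matching forms a single cycle with the $n+1$ pairs of opposite vertices. Indeed, a matching edge followed by such a pair advances by $n+2$ places, and $\gcd(n+2,2n+2)=2$. Now join all pairs of opposite vertices but one by disjoint paths with new lengths, again by Lemma \ref{sums}.
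\end{proof}

\begin{prop}\label{dense}
If the number of distinct lengths is at least a positive constant times $v$, then $L$ is realizable for large $v$.
\end{prop}

\begin{proof}
There are at least $2\alpha v$ distinct light lengths, for some $\alpha>0$; in particular $\lambda>0$. Let $s=s(\alpha)$. Choose $\beta>0$ small in terms of $\alpha$, $s$ and $\mu(1)$, and then $\tau>0$ small in terms of $\beta$. Let $N=\lfloor\beta v\rfloor$. By Lemma \ref{gadget} we can choose $N$ gadgets of each kind, using pairwise disjoint sets of light lengths.

\emph{Placing the gadgets.} Take $h$ large and $\delta,\eta$ small in terms of $\tau$, with $\eta$ also small in terms of $h$. Then take $w$ large. Mark each tile \emph{light} with probability $\lambda+\beta$, mark it $1$ with probability $\mu(1)-\beta$, and mark it with each other heavy length $c$ with probability $\mu(c)$. Let $Z$ be the union of the light tiles.

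We perform a bounded number of rounds. In each round, every gadget not yet placed proposes a uniformly random translate of itself. It is placed there if the translate lies in $Z$ and meets neither a placed gadget nor another proposal of that round. By \eqref{pattern}, whp each proposal succeeds with conditional probability at least $\lambda^s/4-2\beta s^2\ge\lambda^s/8$. The placed gadgets form a local family: being disjoint, only $O(1)$ of them can be affected by $O(1)$ changes in a round. So, with enough rounds, fewer than $\eta v$ gadgets remain unplaced, in expectation and whp.

\emph{An approximate solution.} Take as pieces the placed gadgets, in their first states, and the remaining vertices of $Z$. Let $D$ consist of the light entries used by none of the $2N$ gadgets. The number of pieces is $|Z|$ minus the number of edges of the placed gadgets, and the $2N$ gadgets contain $N$ $1$-edges in all. So the expected number of pieces lies between $\lambda v/2$ and $|D|+s\eta v+o(v)$, and Lemma \ref{paths} applies. Cover each tile marked with a heavy length $c$ by $O(|T|/w)$ paths of $c$-edges, and delete $o(v)$ of these edges if necessary. Counting the other vertices as trivial paths, we obtain a spanning union of at most $\tau v$ paths. Its lengths form a sublist of $L$, and it contains the placed gadgets as subpaths.

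At most $\tau v$ entries of $L$ are unused. For each unused entry $e\ne1$, choose vertices $y$ and $y+e$ in tiles marked $1$, all these vertices being distinct; this is possible by \eqref{pattern}. Delete the $1$-edges at $y$ and $y+e$, and add $[y,y+e]$. We now have at most $4\tau v$ paths, and every length $c\ne1$ is used exactly $m(c)$ times.

\emph{Joining the paths.} Let $R$ be the set of special vertices of the placed vertex gadgets, and let $\rho=\E|R|/v\ge\beta/2$. Let $A$ consist of the $2N$ elements $\pm d$, where $d$ is the special length of one of the $N$ length gadgets. Take $n=n_0(\beta)$. We claim that whp any two vertices $x,y$ are joined by at least $\kappa v^{n+1}$ walks with $n+2$ steps in $A$ and interior vertices in $R$, where $\kappa>0$ depends only on $\beta$.

Let $\Pi$ be convolution with $1_A/|A|$, and let $J$ be multiplication by $1_R$. In the Fourier basis, the Hilbert--Schmidt norm of $\Pi(J-\rho)\Pi$ is at most $\max_\xi|\hat f(\xi)|/|A|$, where $f=1_R-\rho$. This is $o(1)$ by \eqref{fourier}. Hence $(\Pi J)^{n-1}\Pi=\rho^{n-1}\Pi^n+o(1)$ in operator norm. By McDiarmid's inequality, whp all the sets $U_x=R\cap(x+A)$ have size $\rho|A|+o(v)$. By Lemma \ref{sums}, the number of walks is
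$$|A|^n\big\langle1_{U_x},(\Pi J)^{n-1}\Pi\,1_{U_y}\big\rangle\ge|A|^n\Big(\rho^{n-1}\frac{|U_x||U_y|}{2v}-o(v)\Big),$$
and the claim follows.

Only $O(v^n)$ of these walks repeat a vertex or a length, and at most $2(n+2)v^n$ use a given interior vertex or length. Since $\tau$ is small, we can therefore join our paths end to end, one after another, by such walks. In doing so we use no vertex of $R$ and no length twice, and we avoid the special lengths of the unplaced gadgets. Put into its second state every gadget whose special vertex or length has been used. The result is a Hamiltonian path in which each length $c\ne1$ occurs $m(c)$ times. It has $v-1$ edges, so it realizes $L$.
\end{proof}

\section{On the lists with few distinct elements}\label{sec:few}

In this section $L$ has $o(v)$ distinct lengths, and we write $v=2n+1$. We shall build a path with small even deficits and finish with the following lemma.

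\begin{lem}\label{finish}
Let $c$ be a unit and $P$ a Hamiltonian path. Suppose that the deficits of the lengths other than $c$ are even and nonnegative, that their sum $t$ is divisible by $4$, and that the deficit of $c/2$ is at most $t/2$. Suppose also that, for all lengths $d,e$ of positive deficit and all choices of their signs, more than $7t$ vertices $x$ are such that $P$ contains the edges \eqref{seven}. Then $L$ is realizable.
\end{lem}

\begin{proof}
Split the missing entries into $t/4$ quadruples $\{d,d,e,e\}$, none consisting only of $c/2$. Insert them one at a time by Lemma \ref{two} and Remark \ref{half}. Each step removes four edges, and each removed edge excludes at most seven values of $x$ in any later step.
\end{proof}

\subsection{Case $\mu(1)=1$}

\begin{lem}\label{halves}
For large $v$, a list is realizable if it consists of $j$ copies of $1/2$, a set $A$ of distinct further lengths, and copies of $1$, where $j+|A|=o(v)$.
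\end{lem}

\begin{proof}
For $j=0$ use Lemma \ref{standard}. Otherwise multiply by $2$, so that $1/2$ becomes $1$, the length $1$ becomes $2$, and $A$ becomes a set $F\subseteq\{3,\ldots,n\}$. Let $F'\subseteq F$ be a largest subset whose elements are at most $t=j-1+|F'|$. Then all elements of $F\setminus F'$ are at least $t+2$.

By Lemma \ref{standard}, there is a path on $\{0,\ldots,t\}$, ending at $t$, which uses $F'$ and $j-1$ copies of $1$. Continue through $t+2,t+4,\ldots$ up to $v-2$ or $v-1$, and then use the edge $[v-2,v-1]$. We are at the top of the progression $t+1,t+3,\ldots$, which has $l=\lceil(v-1-t)/2\rceil$ terms. An element $f\in F\setminus F'$ comes from the length $f/2$ or $(v-f)/2$ of $A$, and both are at most $l-1$. So Lemma \ref{standard}, applied along this progression, completes the path.
\end{proof}

\begin{prop}\label{one}
If $\mu(1)=1$, then $L$ is realizable for large $v$.
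\end{prop}

\begin{proof}
Let $A$ be the set of lengths $d\ne1,1/2$ of odd multiplicity, and let $t_0=\sum_{d\ne1,1/2}2\lfloor m(d)/2\rfloor$. If $4\mid t_0$, apply Lemma \ref{halves} with $j=m(1/2)$. If $4\nmid t_0$ and $m(1/2)\ge2$, apply it with $j=m(1/2)-2$.

In the remaining case $m(1/2)\le1$, and some length $d$ with $2\le d<n$ has $m(d)\ge2$. Take the path $[0,d,d-1,\ldots,1,d+1,d+2,\ldots,n]$. Join it at $0$ to a path on $\{0,-1,\ldots,-n\}$ that uses once each length other than $1$ of odd multiplicity, given by Lemma \ref{standard}.

In each case the path misses only $o(v)$ of the $1$-edges of $K_v$, and Lemma \ref{finish} applies with $c=1$.
\end{proof}

From now on $\mu(1)<1$. If $\lambda>0$, call the light lengths \emph{spare} and let $\sigma=\lambda$. If $\lambda=0$, choose a length $s\ne1$ with $\mu(s)>0$, call it \emph{spare} and let $\sigma=\mu(s)$. We may assume that $s\ne\pm1/2$; otherwise multiply by $2$ and exchange the roles of the two lengths.

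Choose $\gamma>0$ small in terms of $\mu(1)$ and $\sigma$, then $\delta$ small in terms of $\gamma$, and then the heavy lengths, including $s$ if it is defined. We say that we are in the \emph{even case} if $\lambda=0$, $\Gamma=\Z$ and some heavy length is an even element of $\Gamma$.

\subsection{Outside the even case}

\begin{prop}\label{general}
Outside the even case, $L$ is realizable for large $v$.
\end{prop}

\begin{proof}
\emph{The initial path.} There is a length $d_0$ with $3\le d_0\le n-3$ and $m(d_0)\to\infty$. If $\lambda>0$, take a suitable light length. If $r\ge2$, take a heavy length independent of $1$ in $\Gamma$. Otherwise $1$ and $s$ are odd elements of $\Gamma=\Z$, so $s\ne\pm2$ and $2s\notin\{\pm1,\pm3,\pm5\}$, and we take $d_0=s$.

Let $y=n-d_0-3$ and consider the path
$$[0,1,\ldots,y,\ y+d_0,y+d_0-1,\ldots,y+1,\ n-2,n-1,n].$$
Join it at $0$ to a path on $\{0,-1,\ldots,-n\}$ that uses once each length other than $1$ of odd multiplicity. The resulting Hamiltonian path has only even deficits and misses only $o(v)$ of the $1$-edges of $K_v$. Its last six vertices can be reordered as
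\begin{equation}\label{toggle}
[y+3,y+2,y+1,n-2,n-1,n]\ \longrightarrow\ [y+3,n,n-1,y+2,y+1,n-2],
\end{equation}
which replaces two $1$-edges by two $d_0$-edges.

Take $l,h$ large and $\eta$ small in terms of all previous choices, and then $w$ large. Give each tile the mark $c$ with probability $(1-\delta)\mu(c)$, for each heavy length $c\ne1$ that is not spare. Give it the spare mark, that is, \emph{light} or $s$, with probability $\sigma-\gamma$. A tile stays unmarked with probability at least $\mu(1)$.

We now change the path inside single tiles and inside groups of at most $h$ tiles. We skip every tile or group that lacks one of its $1$-edges or meets the six vertices of \eqref{toggle}. This affects only $o(v)$ vertices.

\emph{Light tiles.} Suppose $\lambda>0$. We use only the light lengths with $m(d)\ge10\lambda/\gamma$, which account for all but $o(v)$ light entries. Let $D$ contain $\lfloor(1-\gamma/\lambda)m(d)/|T|\rfloor$ copies of each of them. Then $|D|=(\lambda-\gamma)v/|T|-o(v)$. So Lemma \ref{paths} arranges all but $o(v)$ light tiles in sequences $x_j+\varphi(T)$, $1\le j\le h$, whose consecutive differences form a sublist of $D$.

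To each sequence apply Lemma \ref{convert}, with $Q=T\times\{1,\ldots,h\}$, $\psi(x,j)=x_j+\varphi(x)$ and $e$ the new coordinate vector. This creates at least $(1-6/h-O(1/w))|Q|$ light edges, and at most $|T|$ for each entry of $D$ used.

\emph{Tiles marked with a heavy length $c$.} If $1$ and $c$ are independent in $\Gamma$, a function $\chi$ as in Lemma \ref{convert} can be defined on each coset of the group that they generate. Otherwise, up to sign, $1=iu$ and $c=ju$ in $\Gamma$, with $i,j$ coprime positive integers. If both are odd, let $\chi$ alternate along each coset of $\Z u$. In these cases Lemma \ref{convert} creates $(1-O(1/w))|T|$ $c$-edges in each tile.

Suppose that $i$ and $j$ have opposite parity. As we are not in the even case, $r\ge2$ or $\lambda>0$.
\begin{itemize}
\item If $r\ge2$, take a heavy length $d$ independent of $u$. All but $O(|T|/w)$ vertices of a tile split into pairs of segments $I,I+d$, with $l$ vertices and difference $\varphi(u)$.
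\item If $r=1$ and $\lambda>0$, apply Lemma \ref{paths} with $h=2$ to pair off all but $o(v)$ tiles marked $c$ by light translations $d$. Split each pair of tiles in the same way into pairs of segments. One pair of tiles will need at most $2|T|/l$ copies of $d$. For large $l$, a proportion $\gamma/(4\lambda)$ of the copies of each light length therefore provides long enough lists for all $c$ together.
\end{itemize}
Apply Corollary \ref{mirror} to each pair of segments. This creates $(1-O(1/l)-O(1/w))|T|$ $c$-edges per tile, and at most $v/l$ edges of the lengths $d$ in total.

\emph{Completion.} We have a Hamiltonian path with even deficits, and whp the following hold. The deficits of the lengths other than $1$ are nonnegative, and that of $d_0$ is at least $2$. Their sum $t$ is at most $2\gamma v$. The spare lengths alone contribute at least $\gamma v/2$ to $t$, whereas the deficit of $1/2$ is at most $2\delta v$. Applying \eqref{toggle} if necessary, we make $t$ divisible by $4$.

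The edges \eqref{seven} involve at most ten vertices, and the $1$-edges between vertices of unmarked tiles were not affected by the changes inside the marked tiles. So, by \eqref{pattern}, for all $d,e$ at least $\mu(1)^{10}v/4-o(v)$ values of $x$ are available. Since $\gamma$ is small, Lemma \ref{finish} applies with $c=1$.
\end{proof}

\subsection{The even case}

\begin{prop}\label{even}
In the even case, $L$ is realizable for large $v$.
\end{prop}

\begin{proof}
The image of a generator of $\Gamma$ is a unit, because $1$ is a multiple of it. After dividing by this unit, the heavy lengths form a fixed set $S$ of positive integers with greatest common divisor $1$. Choose $a\in S$ odd and $b\in S$ even. Let $q\in S$ be the former length $1$, so that $q\ne2s$. Set $\theta(s)=\mu(s)-\gamma$ and $\theta(c)=(1-\delta)\mu(c)$ for $c\in S\setminus\{q,s\}$. Define $\theta(q)\ge\mu(q)$ by $\sum_{c\in S}\theta(c)=1$.

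Let $N=o(v)$ be the number of lengths outside $S$ of odd multiplicity. Let $R\to\infty$ so slowly that $(N+1)R^3=o(v)$. Let $F$ be the set of those of these $N$ lengths that are at most $R$, and let $d_1<\dots<d_\nu$ be the others.

\emph{Placing the lengths $d_i$.} Let $M=1000R$, $x_0=0$ and, for $1\le j\le\nu/2$,
$$y_j=x_{j-1}+d_{2j},\qquad x_j=x_{j-1}+d_{2j}-d_{2j-1}+M.$$
Take provisionally the edges $[x_{j-1},y_j]$ and $[x_j,y_j+M]$, of lengths $d_{2j}$ and $d_{2j-1}$. If $\nu$ is odd, take also a $d_\nu$-edge at the last $x_j$. The sequences $(x_j)$ and $(y_j)$ increase by at least $M$ at each step, and stay below $v$ and $2v$, respectively. So any arc of length $4M$ of the circle $\Z_v$ contains at most $50$ provisional ends.

Translate the edges one at a time by amounts in $[0,M)$, so that all their ends are at distance at least $R$ from each other. This is possible because each edge has at most $200R$ forbidden translations. Call these ends \emph{terminals}. If $\nu>0$, all but two of them come in pairs at distance at most $2M$, and these pairs span $o(v)$ vertices in total.

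\emph{Colouring the circle.} Add two \emph{free} terminals, and colour the arcs between consecutive terminals alternately $a$ and $b$. Put the first free terminal within $o(v)$ of an unpaired terminal, if there is one. Put the second so that the colour $a$ covers $\sum_{c\text{ odd}}\theta(c)v+o(v)$ vertices. Moving them by $o(v)$, we may assume that both are at distance at least $R^3$ from every other terminal.

Next, recolour some subintervals of the arcs of colour $a$ with the other odd elements of $S$, and some subintervals of the arcs of colour $b$ with the other even elements. Arcs shorter than $R^2$ cover only $o(v)$ vertices. So we can arrange that there are $O(N+1)$ intervals, all of length at least $R$, and that each colour $c$ covers $\theta(c)v+o(v)$ vertices. We keep the new intervals separated from one another and from the terminals, and at distance at least $R^3/2$ from the free terminals.

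In each interval of colour $c$ take all $c$-edges, and at each boundary place an interface from Lemma \ref{inter}, matching its terminal, if any, with ours. At the first free terminal use the interface that contains $F$, whose width is $O(R^2)$. Adding the edges of lengths $d_i$ gives a factor, whose two vertices of degree $1$ are the free terminals.

Moving an interface by one step adds one edge of one of its two colours and removes one of the other. By moving, if necessary, one boundary for each colour other than $a$ and $b$, and then the second free terminal, we make the deficits of all lengths other than $a$ even. The deficits sum to zero, so that of $a$ is even as well.

Apply Lemma \ref{core} to the part of each interval that lies between its two interfaces. By condition (3), consecutive parts are then connected, and every vertex is connected to some part. So we obtain a Hamiltonian path $P$. Its deficits are even. Those outside $S$ are nonnegative with sum at most $\delta v$. That of $s$ is $\gamma v+o(v)$, and that of $c\in S\setminus\{q,s\}$ is $\delta\mu(c)v+o(v)$.

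Call $x$ \emph{regular of colour $c$} if each $y$ within distance $20\max S$ of $x$ has the neighbours $y\pm c$ in $P$. There are $\theta(c)v+o(v)$ such vertices. Fix an interval $I$ of regular vertices of colour $a$, of length $3a\max S$, and leave its edges untouched in the next step.

\emph{The lengths outside $S$.} We insert the missing pairs $\{d,d\}$ with $d\notin S$ one at a time. Take $x$ such that $x$ and $x+d$ are regular, of colours $c$ and $c'$.

If $c\ne c'$, we may assume that $c'\ne2c$, by exchanging the roles of $x$ and $x+d$. Apply Lemma \ref{two} at $x+d$, replacing four $c'$-edges by edges with differences $c$ and $-c$. This creates the edge $[x+d,x+d+c]$. If $c=c'$, that edge belongs to $P$. Now apply Lemma \ref{two} at $x$, replacing four $c$-edges by $d,d,e,e$, where $e\in\{q,s\}\setminus\{c\}$. As $d\ne\pm e$, Remark \ref{half} provides a suitable sign for $e$. In total, four $c'$-edges are lost, and two $d$-edges and two $e$-edges are gained.

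One step needs at most $13$ edges of $P$ and removes at most $8$. The edges needed lie within distance $3\max S$ of $x$ or $x+d$, in positions that depend only on $d$, $c$ and $c'$. Two regular vertices that are this close to one edge have the same colour. So, for given $d$, an edge is needed for at most $26$ values of $x$. There are at most $\delta v/2$ steps, and hence a suitable $x$ always exists.

\emph{Completion.} Now only lengths in $S$ have nonzero deficits. Apart from that of $q$, the deficits are even and nonnegative, with sum $t\le2\gamma v$. The deficit of $s$ is at least $\gamma v/2$, and that of $q/2$ is at most $4\delta v$.

Suppose that $4\nmid t$. Let $e=q$ if $a\ne q$, and $e=s$ otherwise. In $I$ consider the edges $[x+je,x+je+a]$ for $0\le j\le a$. The first and the last lie on a common subpath of $a$-edges, so they have the same direction. Since $a$ is odd, two consecutive ones have the same direction. Switching them gives a Hamiltonian path and changes $t$ by $2$.

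Finally, for $d,e\in\pm S$, the edges \eqref{seven} with $c=q$ belong to $P$ at every regular vertex of colour $q$. At most $28\delta v+O(1)$ of these vertices have since been excluded. As $\gamma$ is small in terms of $\mu(q)$, Lemma \ref{finish} applies.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \rm{\ref{main}}]
If the theorem fails for some $\eps$, there is a sequence of non-realizable lists in which the least prime factor of $v$ tends to infinity and, after multiplication by a unit, $\mu(1)\ge\eps$. Along a subsequence, the number of distinct lengths is either at least a positive constant times $v$, or $o(v)$. The first possibility contradicts Proposition \ref{dense}. The second contradicts one of Propositions \ref{one}, \ref{general} and \ref{even}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO1} O. A\u{g}\i rseven and M.A. Ollis, Grid-based graphs, linear realizations and the Buratti-Horak-Rosa conjecture, arXiv:2402.08736.

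\bibitem{AO2} O. A\u{g}\i rseven and M.A. Ollis, A coprime Buratti-Horak-Rosa conjecture and grid-based linear realizations, arXiv:2412.05750.

\bibitem{AO3} O. A\u{g}\i rseven and M.A. Ollis, Construction techniques for linear realizations of multisets with small support, arXiv:2502.00164.

\bibitem{AS} N. Alon and J.H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BFMPY} M. Buci\'c, B. Frederickson, A. M\"uyesser, A. Pokrovskiy and L. Yepremyan, Towards Graham's rearrangement conjecture via rainbow paths, arXiv:2503.01825.

\bibitem{CDF} S. Capparelli and A. Del Fra, Hamiltonian paths in the complete graph with edge-lengths 1, 2, 3, \emph{Electron. J. Combin.} 17 (2010), \#R44.

\bibitem{CO} P. Chand and M.A. Ollis, The Buratti-Horak-Rosa conjecture holds for some underlying sets of size three, arXiv:2202.07733.

\bibitem{DJ} J.H. Dinitz and S.R. Janiszewski, On Hamiltonian paths with prescribed edge lengths in the complete graph, \emph{Bull. Inst. Combin. Appl.} 57 (2009), 42--52.

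\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{HR} P. Horak and A. Rosa, On a problem of Marco Buratti, \emph{Electron. J. Combin.} 16 (2009), \#R20.

\bibitem{K} A. Kotzig, Moves without forbidden transitions in a graph, \emph{Mat. \v{C}asopis} 18 (1968), 76--80.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MP} B.D. McKay and T. Peters, Paths through equally spaced points on a circle, arXiv:2205.06004.

\bibitem{Mont} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{OPPS} M.A. Ollis, A. Pasotti, M.A. Pellegrini and J.R. Schmitt, New methods to attack the Buratti-Horak-Rosa conjecture, \emph{Discrete Math.} 344 (2021), 112486.

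\bibitem{OPPS2} M.A. Ollis, A. Pasotti, M.A. Pellegrini and J.R. Schmitt, Growable realizations: a powerful approach to the Buratti-Horak-Rosa conjecture, arXiv:2105.00980.

\bibitem{OW} D.S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} 48 (1987), 1--141.

\bibitem{PP} A. Pasotti and M.A. Pellegrini, A new result on the problem of Buratti, Horak and Rosa, \emph{Discrete Math.} 319 (2014), 1--14.

\bibitem{PS} H.T. Pham and L. Sauermann, On Graham's rearrangement conjecture, arXiv:2602.15797.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
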